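\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
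\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Two-orbit groups and edge-transitive graphs]{Derangements in two-orbit groups and\\ edge-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{derangement} is a permutation with no fixed point. We prove that a finite permutation group of degree at least $3$ with exactly two orbits contains either a derangement or an element of prime-power order with exactly one fixed point. In particular, it contains a derangement whenever the two orbit lengths have the same prime divisors. This proves a conjecture of Ellis and Harper, and shows that every regular edge-transitive graph has an automorphism fixing no vertex.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, groups and graphs are finite, and graphs are connected and have at least one edge. A \emph{derangement} is a permutation with no fixed point. A graph is a \emph{$k$-circulant} if it has an automorphism with exactly $k$ cycles on the vertices, all of the same length.

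Giudici, Kov\'acs, Li and Verret~\cite{GKLV} begin their study of cubic arc-transitive $k$-circulants by recalling a problem of Maru\v{s}i\v{c}~\cite{Marusic}: is every vertex-transitive graph a $k$-circulant for some $k$ smaller than its order? Equivalently, must its automorphism group contain a derangement of prime order? Giudici, Poto\v{c}nik and Verret~\cite{GPV} asked the same about regular edge-transitive graphs. Freedman and Lee~\cite{FL} have recently answered both questions in the negative.

For vertex-transitive graphs, something survives. By a theorem of Jordan~\cite{Jordan}, a transitive group of degree at least $2$ contains a derangement, and Fein, Kantor and Schacher~\cite{FKS} showed that it contains one of prime-power order. These theorems say nothing about an edge-transitive graph which is not vertex-transitive, and this leaves a more basic question.

\begin{question}\label{question}
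Does every regular edge-transitive graph have an automorphism fixing no vertex?
\end{question}

If such a graph is not vertex-transitive, then its automorphism group has two vertex-orbits of equal length. A group with two nontrivial orbits need not contain a derangement, as $\Sym(3)$ with orbits of lengths $2$ and $3$ shows. Ellis and Harper proposed that this cannot happen when the lengths are equal.

\begin{conjecture}[\cite{EH}]\label{conj:EH}
A permutation group with exactly two orbits, both of length $n\geq 2$, contains a derangement. Equivalently, no group is the union of the conjugates of two proper subgroups of the same order.
\end{conjecture}

Ellis and Harper proved this when the group is primitive on one of the orbits, when it is soluble or almost simple, and when $n$ is a prime power, and they reduced the conjecture to perfect groups. Lee, Popiel and Verret~\cite{LPV} proved it when $n$ is a product of two primes and when $n<96$. The case of a subgroup of index $2$ in a transitive group is an older theorem of Saxl~\cite{Saxl}, motivated by Kronecker classes of number fields.

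Our main result makes no assumption on the orbit lengths.

\begin{theorem}\label{theorem:main}
Let $G$ be a permutation group of degree at least $3$ with exactly two orbits. If $G$ contains no derangement, then $G$ contains an element of prime-power order which fixes exactly one point.
\end{theorem}

When one orbit is a single point, Theorem~\ref{theorem:main} is precisely the theorem of Fein, Kantor and Schacher. In general, it forces an arithmetic relation between the orbit lengths.

\begin{corollary}\label{cor:lengths}
Let $G$ be a permutation group with exactly two orbits, of lengths $a,b\geq 2$. If $\gcd(ab,a+b-1)=1$, and in particular if $a$ and $b$ have the same prime divisors, then $G$ contains a derangement. Thus Conjecture~\ref{conj:EH} holds.
\end{corollary}

It follows that the answer to Question~\ref{question} is positive. We also obtain a consequence for roots of polynomials, through a connection highlighted in~\cite{EH}.

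\begin{corollary}\label{cor:graphs}
Every edge-transitive group of automorphisms of a regular graph contains an element fixing no vertex.
\end{corollary}

\begin{corollary}\label{cor:polys}
Let $f,g\in\ZZ[x]$ be irreducible polynomials whose degrees are at least $2$ and have the same prime divisors. Then the primes modulo which $fg$ has no root form a set of positive density.
\end{corollary}

Theorem~\ref{theorem:main} fails for three orbits: the Klein group has an action with three orbits of length $2$ in which every involution fixes exactly two points. Moreover, neither the prime nor its exponent can be restricted.

\begin{proposition}\label{prop:sharp}
For every prime power $m>1$, there is a permutation group with exactly two orbits, both nontrivial, which has no derangement and in which every element with exactly one fixed point has order $m$.
\end{proposition}

Equality of the orbit lengths is lost on passing to the orbits of a normal subgroup, which makes Conjecture~\ref{conj:EH} ill-suited to induction. The conclusion of Theorem~\ref{theorem:main}, on the other hand, lifts from such a quotient, by an averaging argument familiar from the theory of exceptional covers~\cite{FGS}. This reduces the theorem to simple groups. There we use the work of Bubboloni, Spiga and Weigel~\cite{BSW}, which determines the possible maximal overgroups of the two point-stabilisers. Most of our effort is needed because the stabilisers themselves need not be maximal. Through~\cite{BSW} and~\cite{FKS}, the proof depends on the classification of finite simple groups.

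Our argument gives no useful bound on the number of derangements, and we end with the following question.

\begin{question}
Is there a constant $c$ such that, in a group with exactly two orbits, both of length $n\geq 2$, the proportion of derangements is at least $n^{-c}$?
\end{question}

\section{Proof of Proposition~\ref{prop:sharp}}
Let $m$ be a power of the prime $r$, let $p$ be a prime with $p\equiv 1\pmod m$, and let $G=\ZZ_p\rtimes\ZZ_m$ be the Frobenius group. Let $N$ be its normal subgroup of index $r$, and let $G$ act on the disjoint union of $\ZZ_p$ and $G/N$. An element of $N$ fixes all $r$ points of $G/N$. An element outside $N$ has order $m$, and fixes one point of $\ZZ_p$ and no point of $G/N$. This completes the proof.

\section{Proofs of Corollaries~\ref{cor:lengths}, \ref{cor:graphs} and~\ref{cor:polys}}
In this section we assume Theorem~\ref{theorem:main}. Suppose that $G$ has two orbits, of lengths $a,b\geq 2$, and no derangement. For some prime $r$, an $r$-element of $G$ has exactly one fixed point, say in the orbit of length $a$. Then $a\equiv 1$ and $b\equiv 0\pmod r$. Hence $r$ divides $\gcd(ab,a+b-1)$, and $r$ divides $b$ but not $a$. This proves Corollary~\ref{cor:lengths}.

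Now let $G$ be edge-transitive on a regular graph. If $G$ is vertex-transitive, then Jordan's theorem applies. Otherwise, $G$ has two vertex-orbits and every edge joins one to the other. Counting edges shows that the orbits have the same length, and Corollary~\ref{cor:lengths} applies unless this length is $1$. In that remaining case the graph is a single edge, which we regard as having only its full automorphism group as an edge-transitive group. With this convention, Corollary~\ref{cor:graphs} follows.

Finally, let $f$ and $g$ be as in Corollary~\ref{cor:polys}. The Galois group of $fg$ has one or two orbits on the set of roots, so it contains a derangement by Jordan's theorem or Corollary~\ref{cor:lengths}. The result follows from the Chebotarev density theorem, as in~\cite{Serre}.

\section{Preliminaries to the proof of Theorem~\ref{theorem:main}}
We follow~\cite{atlas} for the names of conjugacy classes and for group extensions. For $\eps=\pm$, we write $\GL^\eps(3,q)$ for $\GL(3,q)$ or $\GU(3,q)$, and similarly for $\SL^\eps(3,q)$. In a classical group, $P_i$ is the stabiliser of an $i$-dimensional subspace, totally isotropic if there is a form. A \emph{Singer cycle} is an irreducible cyclic subgroup of the largest possible order. A unipotent matrix is \emph{regular} if it has a single Jordan block. Standard facts about maximal tori and their normalisers can be found in~\cite{Carter}.

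The integer $q^2+\eps q+1$ is odd and is not divisible by $9$. Hence, unless $(\eps,q)=(-,2)$, it has a prime divisor greater than $3$. We fix one and call it $r_\eps$. Note that $r_\eps$ does not divide $q(q^4-1)(q^2-\eps q+1)$.

We begin with two well-known lemmas.

\begin{lemma}\label{lemma:coset}
Let $L$ be a normal subgroup of a permutation group $G$, and let $g\in G$ preserve an $L$-orbit $\Delta$. Then the elements of $Lg$ fix, on average, exactly one point of $\Delta$.
\end{lemma}
\begin{proof}
For each $\alpha\in\Delta$, exactly $|L|/|\Delta|$ elements $l\in L$ satisfy $\alpha^{l}=\alpha^{g^{-1}}$. Now sum over $\alpha$.
\end{proof}

\begin{lemma}\label{lemma:Sylow}
Let a group $G$ act with two orbits, with point-stabilisers $A$ and $B$, and let $R\neq 1$ be a cyclic Sylow $r$-subgroup of $G$. If $N_G(R)\leq A$ and $r$ does not divide $|B|$, then a generator of $R$ fixes exactly one point.
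\end{lemma}
\begin{proof}
The group $R$ fixes no coset of $B$. By Sylow's theorem, $N_G(R)$ is transitive on the cosets of $A$ fixed by $R$, and it fixes one of them.
\end{proof}

\begin{theorem}[\cite{FKS}]\label{theorem:FKS}
A transitive permutation group of degree at least $2$ contains a derangement of prime-power order.
\end{theorem}

The next statement is the part of the main classification of~\cite{BSW} that we need. It incorporates earlier work on alternating~\cite{Bubboloni}, linear~\cite{BL}, exceptional and sporadic~\cite{Pellegrini} groups. Conjugates are taken within the simple group itself, so the coverings called weak in~\cite{BSW} are relevant only when they are normal. The groups $\Alt(5)$, $\Alt(6)$ and $\Alt(8)$ appear here as linear groups.

\begin{theorem}[\cite{BSW}]\label{theorem:BSW}
Let $G$ be a nonabelian simple group which is the union of the conjugates of two maximal subgroups $M_1$ and $M_2$. Then one of the following holds.
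\begin{enumerate}
\item\label{BSW1} $G\cong\PSL(2,q)$.
\item\label{BSW2} $G$ is isomorphic to one of $\Alt(7)$, $\M_{11}$, $\PSL(3,4)$, $\PSU(3,3)$, $\PSU(3,5)$, $\PSU(4,2)$, $\PSU(4,3)$ and ${}^2F_4(2)'$.
\item\label{BSW3} Up to automorphisms of $G$ and interchanging $M_1$ and $M_2$, the triple $(G,M_1,M_2)$ is in Table~\ref{tab:families}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|l|l|}
\hline
 & $G$ & Type of $M_1$ & Type of $M_2$ & Condition\\
\hline
(1) & $\PSL(3,q)$ & $\GL(1,q^3).3$ & $P_1$ & $q\neq 2,4$\\
(2) & $\PSL(4,q)$ & $\GL(2,q^2).2$ & $P_1$ & \\
(3) & $\PSU(3,q)$ & $\GU(1,q^3).3$ & $\GU(1,q)\times\GU(2,q)$ & $q=3^f\geq 9$\\
(4) & $\PSU(4,q)$ & $\GU(1,q)\times\GU(3,q)$ & $P_2$ & $q\geq 4$\\
(5) & $\PSp(6,q)$ & $\Sp(2,q^3).3$ & $\Sp(2,q)\times\Sp(4,q)$ & $q=3^f$\\
(6) & $\Sp(2n,q)$ & $\Or^-(2n,q)$ & $\Or^+(2n,q)$ & $q=2^f$, $n\geq 2$, $q^n>4$\\
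(7) & $G_2(q)$ & $\SU(3,q).2$ & $\SL(3,q).2$ & $q=2^f\geq 4$\\
(8) & $F_4(q)$ & ${}^3D_4(q).3$ & $\Spin(9,q)$ & $q=3^f$\\
\hline
\end{tabular}
\medskip
\caption{The families in Theorem~\ref{theorem:BSW}(\ref{BSW3})}
\label{tab:families}
\end{table}

\begin{lemma}\label{lemma:Singer}
Let $C$ be a Singer cycle of a classical group $X$ and let $C\leq Y\leq X$.
\begin{enumerate}
\item\label{Singer2} If $X=\GL(2,q)$, then $Y=X$ or $Y\leq N_X(C)=C.2$.
\item\label{Singer3} If $X$ is $\SL^\eps(3,q)$ or $\GL^\eps(3,q)$, with $(\eps,q)\neq(-,2)$, then $Y=C$ or $Y\geq N_X(C)=C.3$.
\item\label{SingerO} If $X=\Omega^-(2n,q)$, with $q$ even, $n\geq 2$ and $q^n>8$, then $Y=X$ or, for some prime $k$, the group $Y$ normalises a field of matrices isomorphic to $\FF_{q^k}$ and containing the scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(\ref{Singer2}) is a special case of~\cite{Kantor}. Part~(\ref{SingerO}) follows from the classification of the maximal overgroups of Singer cycles~\cite{Bereczky,MSW}. (For $n=2$, we have $X\cong\SL(2,q^2)$ and the only such overgroup is $N_X(C)$, by~\cite{Dickson}.)

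For~(\ref{Singer3}), suppose first that $X=\SL^\eps(3,q)$. By~\cite[Tables 8.3--8.6]{BHR}, the only maximal subgroup containing $C$ is $N_X(C)$, unless $(\eps,q)$ is $(+,4)$, $(-,3)$ or $(-,5)$. In these three cases, $C$ contains the centre $Z$ of $X$ with index $7$. If $C<Y<X$, then $Y/Z$ is one of $7{:}3$, $\PSL(2,7)$ and $\Alt(7)$, so $Y$ contains $N_X(C)$. If $X=\GL^\eps(3,q)$, then $X=C\,\SL^\eps(3,q)$, and we apply the previous case to $Y\cap\SL^\eps(3,q)$.
\end{proof}

Let $q$ be even, let $V$ be the natural module for $\Sp(2n,q)$, and let $\mathcal{Q}$ be the set of quadratic forms which polarise to the symplectic form $(\,,\,)$. The group $\Sp(2n,q)$ has two orbits on $\mathcal{Q}$, the forms of plus and minus type, with stabilisers $\Or^\pm(2n,q)$. This is the action behind row~(6), which goes back to Dye~\cite{Dye}.

\begin{lemma}\label{lemma:forms}
Let $q$ be even and $n\geq 2$.
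\begin{enumerate}
\item\label{forms1} An element of $\Sp(2n,q)$ which does not have $1$ as an eigenvalue fixes exactly one member of $\mathcal{Q}$.
\item\label{forms2} For each $\eps=\pm$, there is a regular unipotent element of $\Or^\eps(2n,q)$ which fixes no form of the opposite type. It does not lie in $\Omega^\eps(2n,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Q\in\mathcal{Q}$. The members of $\mathcal{Q}$ are the forms $Q_w(v)=Q(v)+(v,w)^2$ with $w\in V$. This makes $\mathcal{Q}$ an affine space over $V$, on which $g\in\Sp(2n,q)$ acts with linear part $g$, and~(\ref{forms1}) follows.

Let $Q$ have type $\eps$. We construct a unipotent isometry $u$ with a $1$-dimensional fixed space by induction on $n$, taking a reflection when $n=1$. For $n\geq2$, write $V=\langle e,f\rangle\perp W$ with $e,f$ a hyperbolic pair. Let $u'$ be such an isometry of $W$, with fixed space $\langle v_0\rangle$, and extend it so as to fix $e$ and $f$. Choose $w\in W$ with $(v_0,w)\neq 0$, and let $u$ be the isometry
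$$e\mapsto e,\qquad v\mapsto v+(v,w)e\quad(v\in W),\qquad f\mapsto f+w+Q(w)e,$$
followed by $u'$. Then $u$ is unipotent. If $u$ fixes $\alpha e+v+\beta f$, then $(v+\beta w)^{u'}=v$, and pairing with $v_0$ gives $\beta=0$. It follows that $v\in\langle v_0\rangle$ and $(v,w)=0$, so $v=0$. Thus the fixed space of $u$ is $\langle e\rangle$.

The forms fixed by $u$ are therefore the $Q_z$ with $z\in\langle e\rangle$. Since $Q(z)=0$, we have $Q_z(v)=Q(v+(v,z)z)$, so $Q_z$ has type $\eps$. Finally, the elements of $\Omega^\eps(2n,q)$ have fixed spaces of even dimension.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
We argue by induction on the order of the group, and so we work under the following hypothesis.

\begin{hypothesis}\label{hyp}
The permutation group $G$ has degree at least $3$, exactly two orbits and no derangement, and Theorem~\ref{theorem:main} holds for all groups of smaller order.
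\end{hypothesis}

Call an element \emph{solitary} if it has prime-power order and fixes exactly one point. We must show that $G$ has a solitary element. If one orbit is a single point, this is Theorem~\ref{theorem:FKS}, so we assume from now on that both orbits are nontrivial.

\subsection{$G$ not simple}

\begin{theorem}\label{theorem:nonsimple}
Assume Hypothesis~\ref{hyp}. If $G$ is not simple, then $G$ has a solitary element.
\end{theorem}
\begin{proof}
Let $L$ be a normal subgroup with $1<L<G$. It contains no derangement. If $L$ has exactly two orbits, then it has a solitary element by induction.

Suppose then that $L$ has at least three orbits, and let $\overline{G}$ be the group induced by $G$ on the set of $L$-orbits. This group is smaller than $G$ and has exactly two orbits. It has no derangement, because an element fixing a point preserves the $L$-orbit of that point. By induction, for some prime $r$, an $r$-element of $\overline{G}$ preserves exactly one $L$-orbit, say $\Delta$. Lift it to an $r$-element $g$ of $G$.

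Every element of $Lg$ has at least one fixed point, and all its fixed points lie in $\Delta$. By Lemma~\ref{lemma:coset}, every element of $Lg$ has exactly one fixed point. In particular, $g$ is solitary.
\end{proof}

\subsection{$G$ simple}
For the rest of the paper, we assume Hypothesis~\ref{hyp} with $G$ simple. If $G$ had prime order, then both orbits would be regular and a generator would be a derangement. Hence $G$ is nonabelian.

\begin{notation*}
Let $A$ and $B$ be stabilisers of points in different orbits. We say that a subgroup \emph{meets} an element $x$ if it contains a conjugate of $x$. Thus every element of $G$ is met by $A$ or by $B$. Choose maximal subgroups $M_1\geq A$ and $M_2\geq B$.
\end{notation*}

The conjugates of $M_1$ and $M_2$ cover $G$, so Theorem~\ref{theorem:BSW} applies. We go through its cases in turn, interchanging $A$ and $B$ when convenient.

\begin{lemma}\label{lemma:L2}
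If $G\cong\PSL(2,q)$, then $G$ has a solitary element.
\end{lemma}
\begin{proof}
We use Dickson's list of subgroups~\cite{Dickson}. Let $p$ be the characteristic. Since $\PSL(2,5)\cong\PSL(2,4)$, we may assume that $q\neq 5$. An element of order $p$ fixes exactly one point of the projective line, so it is solitary whenever $B$ is a Borel subgroup and $p$ does not divide $|A|$.

Suppose that $q$ is even and that $A$ contains an element of order $q+1$. Then $A$ is cyclic of order $q+1$ or dihedral of order $2(q+1)$. Hence $B$ contains an element of order $q-1$, and $B$ is cyclic of order $q-1$, dihedral of order $2(q-1)$, or a Borel subgroup. If $A$ or $B$ is dihedral, then Lemma~\ref{lemma:Sylow} applies to any odd prime dividing its order. Otherwise $|A|$ is odd, so $|B|$ is even and $B$ is a Borel subgroup.

Suppose that $q\geq 11$ is odd and that $A$ contains an element of order $(q+1)/2$. Then $A$ lies in a dihedral group of order $q+1$. Hence $B$ contains elements of orders $p$ and $(q-1)/2$, and so lies in a Borel subgroup. The squares span $\FF_q$ additively, so an element of order $(q-1)/2$ acts irreducibly on the unipotent radical. Thus $B$ is the whole Borel subgroup.

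Let $q=7$ and let $7$ divide $|A|$. Then $A$ is $7{:}3$ or $\ZZ_7$, so $B$ contains an element of order $4$ and lies in a subgroup $\Sym(4)$. If $A=7{:}3$, then Lemma~\ref{lemma:Sylow} applies with $r=7$. If $A=\ZZ_7$, then $3$ divides $|B|$, so $B=\Sym(4)$ and the lemma applies to $B$ with $r=3$.

Finally, let $q=9$ and let $5$ divide $|A|$. Then $A$ is $\ZZ_5$, $5{:}2$ or $\Alt(5)$, so $B$ contains an element of order $4$ and lies in $\Sym(4)$ or in a Borel subgroup. If $A\neq\ZZ_5$, then Lemma~\ref{lemma:Sylow} applies with $r=5$. If $A=\ZZ_5$, then $B$ meets both classes of elements of order $3$, and hence is a Borel subgroup.
\end{proof}

\begin{lemma}\label{lemma:small}
If $G$ is as in Theorem~\ref{theorem:BSW}(\ref{BSW2}), then $G$ has a solitary element.
\end{lemma}
\begin{proof}
The facts on maximal subgroups, classes and centralisers used here can be read from~\cite{atlas}.

\begin{table}[ht]
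\small
\begin{tabular}{|l|c|l|c|l|}
\hline
$G$ & $r$ & Maximal subgroups with & $m$ & Maximal subgroups with\\
 & & an element of order $r$ & & an element of order $m$\\
\hline
$\Alt(7)$ & 7 & $\PSL(2,7)$ & 5 & $\Alt(6)$ [6A], $\Sym(5)$ [3B]\\
$\M_{11}$ & 11 & $\PSL(2,11)$ & 8 & $\M_{10}$ [6A], $\M_9{:}2$ [5A],\\
 & & & & $\GL(2,3)$ [5A]\\
$\PSU(3,3)$ & 7 & $\PSL(2,7)$ & 12 & $3^{1+2}{:}8$ [4C], $\GU(2,3)$ [3B]\\
$\PSU(3,5)$ & 7 & $\Alt(7)$ & 10 & $5^{1+2}{:}8$ [3A], $2.\Sym(5)$ [5B]\\
$\PSU(4,3)$ & 7 & $\PSL(3,4)$, $\PSU(3,3)$, & 9 & $3^4{:}\Alt(6)$ [8A], $\PSU(4,2)$ [8A],\\
 & & $\Alt(7)$ & & $3^{1+4}{:}4.\Sym(4)$ [5A]\\
\hline
\end{tabular}
\medskip
\caption{Each subgroup in the last column is followed by a class of $G$ which it does not meet}
\label{tab:small}
\end{table}

Suppose first that $G$ is in Table~\ref{tab:small}. A Sylow $r$-subgroup $R$ has order $r$, and $N_G(R)$ is $7{:}3$ or $11{:}5$. We may assume that $R\leq A$. The table shows that $A$ has no element of order $m$, so $B$ has one. Hence $r$ does not divide $|B|$, and $B$ misses a class of nontrivial elements of order different from $r$. Thus $A\neq R$. In each of the groups in the third column, a subgroup properly containing $R$ contains $N_G(R)$, so Lemma~\ref{lemma:Sylow} applies.

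Let $G=\PSL(3,4)$. No proper subgroup has order divisible by $35$, so we may assume that $7$ divides only $|A|$ and $5$ divides only $|B|$. By Lemmas~\ref{lemma:Singer}(\ref{Singer3}) and~\ref{lemma:Sylow}, we may assume that $|A|=7$, and then $3$ divides $|B|$. Let $R\leq B$ have order $5$. Then $C_G(R)=R$ and $|N_G(R)|=10$. If $N_G(R)\nleq B$, then $B$ has a normal $5$-complement by Burnside's theorem. It follows that $R$ normalises, and hence centralises, a group of order $3$ or $9$, a contradiction. So Lemma~\ref{lemma:Sylow} applies to $B$.

Let $G=\PSU(4,2)\cong\PSp(4,3)$ and let $5$ divide $|A|$. Then $A$ lies in $2^4{:}\Alt(5)$ or $\Sym(6)$, so $A$ has no element of order $9$ or $12$, and $B$ has both. Hence $M_2$ is one of the parabolic subgroups $3^3{:}\Sym(4)$ and $3^{1+2}{:}\SL(2,3)$ of $\PSp(4,3)$. Its unipotent radical $U$ has exponent $3$, so the image of $B$ in $M_2/U$ contains elements of orders $3$ and $4$, and $BU=M_2$.

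We claim that $B\cap U\nleq\Phi(U)$. Otherwise, in the first case $B\cong\Sym(4)$, and in the second case $B$ has a central involution. Both are impossible, since $B$ contains an element $u$ of order $9$ and $C_G(u)=\langle u\rangle$. As $M_2$ is irreducible on $U/\Phi(U)$, it follows that $B=M_2$. The element $u$ is regular unipotent in $\PSp(4,3)$, so it fixes exactly one coset of the parabolic subgroup $B$. Thus $u$ is solitary.

Finally, let $G={}^2F_4(2)'$ and let $13$ divide $|A|$. Then $A$ lies in $\PSL(3,3){:}2$ or $\PSL(2,25)$, so $A$ has no element of order $10$ or $16$, and $B$ has both. Hence $M_2$ is the centraliser of an involution in class 2A. By~\cite{Parrott}, $J=O_2(M_2)$ has order $2^9$, the group $\Phi(J)$ is elementary abelian of order $2^5$, the quotient $M_2/J$ is $5{:}4$, and an element of order $5$ is irreducible on $J/\Phi(J)$.

Let $u\in B$ have order $16$. As $J$ has exponent at most $4$, the image of $u$ in $M_2/J$ has order $4$, so $BJ=M_2$. Moreover $u^4\in J\setminus\Phi(J)$, and irreducibility gives $J\leq B$. Thus $B=M_2$, and the corresponding orbit can be identified with the class 2A. Since $C_G(u)=\langle u\rangle$ contains only one involution, $u$ is solitary.
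\end{proof}

It remains to consider Table~\ref{tab:families}. In rows (1)--(5), we replace $G$, $A$, $B$, $M_1$ and $M_2$ by their preimages in the corresponding special linear, special unitary or symplectic group. The centre acts trivially, so it suffices to find a solitary element in that group.

\begin{lemma}\label{lemma:linear}
If $(G,M_1,M_2)$ is in one of rows (1)--(4), then $G$ has a solitary element.
\end{lemma}
\begin{proof}
\emph{Row (1).} Here $M_1=C.3$, where $C$ is a Singer cycle, and $M_1$ is the normaliser of a Sylow $r_+$-subgroup. As $r_+$ does not divide $|M_2|$, the group $A$ meets a generator of $C$. By Lemma~\ref{lemma:Sylow}, we may assume that $A=C$. Then $B$ meets every reducible element which is not a scalar. We will show that $B=M_2$. A regular unipotent element fixes exactly one $1$-space, and so is then solitary.

Let $U$ be the unipotent radical of $M_2$ and let $\overline{B}$ be the image of $B$ in $M_2/U\cong\GL(2,q)$. Since $B$ meets an element of order $q^2-1$ which is irreducible on a $2$-space, $\overline{B}$ contains a Singer cycle $D$ of $\GL(2,q)$. If $q$ is odd, then the image of a regular unipotent element of $B$ does not lie in $D.2$. If $q$ is even, then $B$ meets $\mathrm{diag}(1,\lambda,\lambda^{-1})$ with $\lambda\neq 1$. The image of such an element has odd order and two distinct eigenvalues in $\FF_q$, so it does not lie in $D.2$. By Lemma~\ref{lemma:Singer}(\ref{Singer2}), $\overline{B}=\GL(2,q)$.

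As $q\neq2,4$, there is $\mu\in\FF_q^*$ with $\mu^3\neq 1$. If $B\cap U=1$, then $B$ has a central semisimple element with eigenvalues $\mu^{-2},\mu,\mu$. Its two eigenspaces are $B$-invariant, which is impossible because $B$ contains a regular unipotent element. Hence $B\cap U\neq 1$ and, as $\overline{B}$ is irreducible on $U$, we have $B=M_2$.

\emph{Row (2).} Let $C$ be a Singer cycle of a Levi complement $\GL(3,q)$ of $M_2$, and let $R$ be its Sylow $r_+$-subgroup. Then $R$ is a Sylow subgroup of $G$ and $N_G(R)=C.3$. As $r_+$ does not divide $|M_1|$, the group $B$ meets a generator of $C$. This generator fixes a unique $1$-space, so we may assume that $C\leq B$. Define $U$ and $\overline{B}\leq\GL(3,q)$ as before.

Let $u$ be unipotent with Jordan blocks of sizes $3$ and $1$. Then $u^2$ has blocks of sizes $3,1$ or $2,1,1$. On the other hand, the square of an element of $M_1$ is $\FF_{q^2}$-linear so, if it is unipotent, each block size occurs an even number of times. Hence $B$ meets $u$. The nontrivial elements of $U$ are transvections, so $\overline{B}$ contains a nontrivial unipotent element, and thus properly contains the image of $C$. By Lemma~\ref{lemma:Singer}(\ref{Singer3}), it contains the normaliser of that image. By the Frattini argument, $|N_B(R)|\geq 3|C|$. Hence $N_G(R)\leq B$, and Lemma~\ref{lemma:Sylow} applies to $B$.

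\emph{Row (3).} Here $M_1=C.3$ is the normaliser of a Sylow $r_-$-subgroup, and $|C|=q^2-q+1$ is coprime to $3$. As $r_-$ does not divide $|M_2|$, the group $A$ contains $C$. A regular unipotent element preserves no nontrivial direct sum decomposition, so it is not met by $M_2$. Hence $3$ divides $|A|$, so $A=M_1$ and Lemma~\ref{lemma:Sylow} applies.

\emph{Row (4).} Here $M_1\cong\GU(3,q)$. Let $C$ be a Singer cycle of $M_1$ and let $R$ be its Sylow $r_-$-subgroup. Then $R$ is a Sylow subgroup of $G$, we have $N_G(R)=C.3\leq M_1$, and $r_-$ does not divide $|M_2|$. As in row~(2), we may assume that $C\leq A$.

Let $x=\mathrm{diag}(1,1,\lambda,\lambda^{-1})$ with respect to an orthonormal basis, where $\lambda$ has order $q+1$. The eigenspaces of $x$ are nondegenerate, of dimensions $2,1,1$, so $x$ fixes no totally isotropic $2$-space. Hence $A$ meets $x$. An element of $C$ acts on a $3$-space either irreducibly or as a scalar, so $C$ does not meet $x$. Thus $A\neq C$, and the result follows from Lemmas~\ref{lemma:Singer}(\ref{Singer3}) and~\ref{lemma:Sylow}.
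\end{proof}

\begin{lemma}\label{lemma:symplectic}
If $(G,M_1,M_2)$ is in row (5) or (6), then $G$ has a solitary element.
\end{lemma}
\begin{proof}
\emph{Row (5).} The group $M_1=\SL(2,q^3).3$ contains the normaliser of a Sylow $r_-$-subgroup of $G$, which has order $6(q^3+1)$. Neither $r_-$ nor $r_+$ divides $|M_2|$, so $A$ contains elements of orders $q^3+1$ and $q^3-1$. These lie in $\SL(2,q^3)$ and generate it, by~\cite{Dickson}. A regular unipotent element is not met by $M_2$, so $A$ contains one. It has order $9$ and therefore lies outside $\SL(2,q^3)$. Hence $A=M_1$ and Lemma~\ref{lemma:Sylow} applies.

\emph{Row (6).} By Lemma~\ref{lemma:forms}, $A$ meets every element of $\Or^-(2n,q)$ without eigenvalue $1$, and $B$ meets every such element of $\Or^+(2n,q)$. Moreover, each of $A$ and $B$ contains a regular unipotent element.

Suppose first that $(n,q)=(3,2)$. Then $M_2\cong\Sym(8)$ and $\Omega^+(6,2)\cong\Alt(8)$. The group $M_2$ has elements of orders $7$ and $15$ without eigenvalue $1$, coming from $\GL(3,2)$ and $\Or^-(4,2)\times\Or^-(2,2)$. A subgroup of $\Sym(8)$ with elements of both orders is $2$-transitive and contains a $3$-cycle, so $B\geq\Alt(8)$. The regular unipotent element then gives $B=M_2$. By Lemma~\ref{lemma:forms}(\ref{forms1}), the element of order $7$ is solitary.

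We may now assume that $q^n>8$. We will show that $A=M_1$. An element of prime order in a Singer cycle of $M_1$ does not have $1$ as an eigenvalue, and so is then solitary.

We first define an element $x\in\Or^-(2n,q)$. If $q>2$, let $x$ act as $\mathrm{diag}(\lambda,\lambda^{-1})$ on a hyperbolic plane, with $\lambda\neq 1$, and as a generator of a Singer cycle of $\Or^-(2n-2,q)$ on the orthogonal complement. If $q=2$, then $n\geq4$. In this case, let $x$ act as an element of order $7$ in $\GL(3,2)\leq\Or^+(6,2)$ on a $6$-space, and as a generator of a Singer cycle of $\Or^-(2n-6,2)$ on the orthogonal complement. In both cases, $x$ has odd order and does not have $1$ as an eigenvalue, and $\ker h(x)$ has odd dimension for some polynomial $h$ over $\FF_q$.

Let $Y=A\cap\Omega^-(2n,q)$. This group contains every element of $A$ of odd order, and so it contains a Singer cycle and a conjugate of $x$. It also contains $u^2$, where $u\in A$ is regular unipotent. Suppose that $Y\neq\Omega^-(2n,q)$. By Lemma~\ref{lemma:Singer}(\ref{SingerO}), $Y$ normalises a field $\FF_{q^k}$ with $k$ prime, and the elements of $Y$ of order coprime to $k$ are $\FF_{q^k}$-linear. If $k=2$, this contradicts the fact that $\ker h(x)$ has odd dimension. If $k$ is odd, it contradicts the fact that the fixed space of $u^2$ has dimension $2$. Thus $Y=\Omega^-(2n,q)$. Since $u\notin Y$, we have $A=M_1$.
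\end{proof}

\begin{lemma}\label{lemma:exceptional}
If $(G,M_1,M_2)$ is in row (7) or (8), then $G$ has a solitary element.
\end{lemma}
\begin{proof}
In characteristic $p$, the order of a regular unipotent element is the least power of $p$ exceeding the height of the highest root~\cite{Testerman}. Hence $G$ has an element of order $8$ in row~(7), and one of order $27$ in row~(8).

\emph{Row (7).} One of $A$ and $B$, call it $X$, contains an element $u$ of order $8$. Say that $X\leq S.2$, where $S=\SL^\eps(3,q)$. The prime $r_\eps$ does not divide the order of the other stabiliser, so $X$ contains a cyclic group $C$ of order $q^2+\eps q+1$. This is a Singer cycle of $S$. Its Sylow $r_\eps$-subgroup $R$ is a Sylow subgroup of $G$, and $|N_G(R)|=6|C|$.

The Sylow $2$-subgroups of $S$ have exponent $4$, so $u\notin S$ and $1\neq u^2\in X\cap S$. As $|C|$ is odd, Lemma~\ref{lemma:Singer}(\ref{Singer3}) gives $C.3\leq X\cap S$. By the Frattini argument, $X=(X\cap S)N_X(R)$, and so $|N_X(R)|=6|C|$. Thus Lemma~\ref{lemma:Sylow} applies to $X$.

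\emph{Row (8).} By Zsigmondy's theorem, there is a prime $r$ modulo which $3$ has order $12f$. It does not divide $|M_2|$. Let $S={}^3D_4(q)$. A Sylow $r$-subgroup $R$ of $S$ is a Sylow subgroup of $G$, and lies in a cyclic torus $C$ of order $q^4-q^2+1$. We have $N_S(R)=C.4$ and $N_G(R)=C.12$, so $N_G(R)\leq M_1$ by the Frattini argument.

The groups $S$ and $\Omega(9,q)$ have faithful representations of degrees $8$ and $9$ in characteristic $3$, so neither $S$ nor $M_2$ has an element of order $27$. Hence $A$ contains an element $u$ of order $27$, and $u\notin S$. The group $A\cap S$ contains $u^3$ and an element of order $r$. By~\cite{Kleidman}, the maximal subgroups of $S$ of order divisible by $r$ are the conjugates of $C.4$, whose order is coprime to $3$. Thus $S\leq A$, so $A=M_1$ and Lemma~\ref{lemma:Sylow} applies.
\end{proof}

By Theorem~\ref{theorem:BSW}, Lemmas~\ref{lemma:L2}--\ref{lemma:exceptional} account for every simple group satisfying Hypothesis~\ref{hyp}. Together with Theorem~\ref{theorem:nonsimple}, this completes the proof of Theorem~\ref{theorem:main}.

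\end{document}
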